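# THE SPECTRUM OF STRUCTURED PERTURBATIONS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Adler and Engel described the spectrum of an operator "$G=A+BC$", and five of its parts, by means of a bounded "characteristic" operator. We give a short, self-contained proof of their theorem. One lemma on preimages of operator ranges replaces both the spectral theory of parts of operators and the Schur complement factorizations of the original proof. The same argument weakens the hypothesis under which the description is complete.

## 1. INTRODUCTION

The spectrum $\sigma(G)$ of a linear operator $G$ on a Banach space $X$ is central to the long-time behavior of the equation $\dot x(t)=Gx(t)$, cf. [6, Chap. V], but it can rarely be computed directly. Often, however, $G$ arises from a known operator $A$ by a feedback or by a change of boundary conditions. The perturbation then factors as $BC$ through a space $U$, and one would like to read off $\sigma(G)$ from an operator on $U$. Adler and Engel [1] do this in the following setting. Notation is collected in Appendix A.1.

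*Assumptions* 1.1.

(i) $U$ and $Z\hookrightarrow X\hookrightarrow Z_{-1}$ are complex Banach spaces.

(ii) $A^Z\in\mathcal L(Z,Z_{-1})$, regarded as an operator on $Z_{-1}$ with domain $Z$, has nonempty resolvent set.

(iii) $B\in\mathcal L(U,Z_{-1})$ and $C\in\mathcal L(Z,U)$.

Let $A^Z_{BC}:=A^Z+BC$, again an operator on $Z_{-1}$ with domain $Z$. The unperturbed and the perturbed operator are the parts in $X$,
$$A:=A^Z|_X,\qquad A_{BC}:=A^Z_{BC}|_X .$$
The operator $A_{BC}$ need not be closed or densely defined.

We reprove the main result of [1], stated below as Theorem 2.3. The original proof develops two separate tools. The first is a spectral theory for parts of operators, which uses graph norms, a second restriction and a similarity [1, Lems. 2.1 & A.7, Cor. A.9]. The second is a calculus of Schur complements based on two factorizations of an operator matrix [1, Lem. A.10, Cor. A.12].

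Our observation is that both tools answer the same question. If $M$ is the range of $\lambda-A^Z_{BC}$, then
$$\operatorname{rg}(\lambda-A_{BC})=X\cap M,\qquad \operatorname{rg}\big(Id_U-CR(\lambda,A^Z)B\big)=B^{-1}(M).$$
So it suffices to compare $M$ with its preimage under a bounded map. Lemma A.2 does this in a few lines, and Section 2 applies it to the embedding $X\hookrightarrow Z_{-1}$ and to $B$. The only outside facts we use are the open mapping and closed graph theorems and the Fredholm alternative. Section 3 illustrates the weaker hypothesis that comes out of the proof.

Earlier versions of the theorem for closed-loop systems are due to Salamon [8], Weiss–Xu [9] and Curtain–Jacob [5]; see the discussion in [1]. Barnes compared an operator with its extension to a larger space in [2], and $Id-RS$ with $Id-SR$ in [3]. Preimages and induced maps between quotient spaces are familiar devices in the latter context, see also [10]. Lemma A.2 is an elementary fact of the kind found in the theory of pull-back squares, cf. [4], and no novelty is claimed for it. For an embedding, its parts (i) and (ii) correspond to [1, Lem. A.7.(iii)–(v)]. The identities (2.1) and (2.7) and the deduction of part (c) also appear in [1]. Our contribution is the reduction of the whole theorem to this one lemma.

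## 2. SPECTRAL THEORY FOR $A_{BC}$

For $\mu\in\mathbb C$ put $T_\mu:=\mu-A^Z_{BC}\in\mathcal L(Z,Z_{-1})$. Since $Z\subseteq X$, we have
$$\ker(\mu-A_{BC})=\ker T_\mu,\qquad \operatorname{rg}(\mu-A_{BC})=X\cap\operatorname{rg}T_\mu, \tag{2.1}$$
and the space
$$Y:=X+\operatorname{rg}T_\mu$$
does not depend on $\mu$.

**Lemma 2.1.** (i) *If $T_\mu$ or $\mu-A_{BC}$ is bijective, then its inverse is bounded as a map into $Z$. Thus "invertible" means "bijective" for these operators.*

(ii) *$\rho(A)=\rho(A^Z)$, and $R(\lambda,A)=R(\lambda,A^Z)|_X$ on this set.*

*Proof.* (i) The graph $\{(y,z):T_\mu z=y\}$ of the inverse is closed in $Z_{-1}\times Z$, respectively in $X\times Z$.

(ii) Take $B=0$. Then $Y=Z_{-1}$ because $\rho(A^Z)\ne\emptyset$, so $T_\lambda$ is onto as soon as its range contains $X$. By (2.1), $\lambda-A$ is therefore bijective if and only if $\lambda-A^Z$ is, and the first inverse is the restriction of the second. □

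In particular, $\lambda-A^Z:Z\to Z_{-1}$ is an isomorphism for each $\lambda\in\rho(A)$, which justifies the next definition.

**Definition 2.2.** For $\lambda\in\rho(A)$ let
$$\Delta_U(\lambda):=CR(\lambda,A^Z)B\in\mathcal L(U),\qquad \Delta_Z(\lambda):=R(\lambda,A^Z)BC\in\mathcal L(Z).$$
For $\nu\in\rho(A)$ consider the conditions

(D) $\quad D(A)+\operatorname{rg}(Id_Z-\Delta_Z(\nu))$ is dense in $Z$,

(S) $\quad D(A)+\operatorname{rg}(Id_Z-\Delta_Z(\nu))=Z$.

The following is [1, Thm. 2.3], with condition (S) added in part (d).

**Theorem 2.3.** *Let $\lambda\in\rho(A)$ and $W\in\{U,Z\}$. Neither (D) nor (S) depends on $\nu\in\rho(A)$, and the following statements hold.*

(a) *One has $\sigma_p(A_{BC})=\sigma_p(A^Z_{BC})$ and*
$$\sigma(A_{BC})\subseteq\sigma(A^Z_{BC}),\qquad \sigma_a(A_{BC})\subseteq\sigma_a(A^Z_{BC}),\qquad \sigma_{ess}(A_{BC})\subseteq\sigma_{ess}(A^Z_{BC}).$$
*Under (D), also $\sigma_c(A_{BC})\subseteq\sigma_c(A^Z_{BC})$ and $\sigma_r(A_{BC})\supseteq\sigma_r(A^Z_{BC})$.*

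(b) *For each $\tau\in\{\sigma,\sigma_p,\sigma_a,\sigma_r,\sigma_c,\sigma_{ess}\}$,*
$$\lambda\in\tau(A^Z_{BC})\iff 1\in\tau(\Delta_W(\lambda)). \tag{2.2}$$
*Moreover,*
$$\begin{aligned}
\lambda\in\sigma_p(A_{BC})&\iff 1\in\sigma_p(\Delta_W(\lambda)),\\
\lambda\in\tau(A_{BC})&\implies 1\in\tau(\Delta_W(\lambda))\quad\text{for }\tau\in\{\sigma,\sigma_a,\sigma_{ess}\},
\end{aligned}$$
*and, under (D),*
$$\begin{aligned}
\lambda\in\sigma_c(A_{BC})&\implies 1\in\sigma_c(\Delta_W(\lambda)),\\
\lambda\in\sigma_r(A_{BC})&\impliedby 1\in\sigma_r(\Delta_W(\lambda)).
\end{aligned}$$

(c) *For compact $\Delta_W(\lambda)$,*
$$\lambda\in\sigma(A_{BC})\iff\lambda\in\sigma_p(A_{BC})\iff 1\in\sigma_p(\Delta_W(\lambda)).$$
*If $\dim U<\infty$, these three statements are equivalent to $\det(Id_U-\Delta_U(\lambda))=0$.*

(d) *The conditions*
$$1\in\rho(\Delta_W(\nu))\text{ for some }\nu\in\rho(A)\qquad\text{and}\qquad\rho(A)\cap\rho(A^Z_{BC})\neq\emptyset \tag{2.3}$$
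*are equivalent, and they imply (S). Under (S), for each $\tau$ as in (2.2),*
$$\lambda\in\tau(A_{BC})\iff 1\in\tau(\Delta_W(\lambda)). \tag{2.4}$$

(e) *If $1\in\rho(\Delta_W(\lambda))$, then $\lambda\in\rho(A_{BC})$ and*
$$R(\lambda,A_{BC})=R(\lambda,A)+R(\lambda,A^Z)B\,(Id_U-\Delta_U(\lambda))^{-1}\,CR(\lambda,A), \tag{2.5}$$
$$R(\lambda,A_{BC})=(Id_Z-\Delta_Z(\lambda))^{-1}R(\lambda,A). \tag{2.6}$$

*Proof.* Write $R:=R(\lambda,A^Z)$. For $\nu\in\rho(A)$ we have
$$T_\nu=(\nu-A^Z)(Id_Z-\Delta_Z(\nu)),\qquad Y=(\nu-A^Z)\big(D(A)+\operatorname{rg}(Id_Z-\Delta_Z(\nu))\big). \tag{2.7}$$
Hence (D) says that $Y$ is dense in $Z_{-1}$, and (S) says that $Y=Z_{-1}$. Neither statement involves $\nu$.

(a) Let $\mu\in\mathbb C$. By (2.1), the operators $\mu-A_{BC}$ and $T_\mu$ have the same kernel, and Lemma A.2 applies to their ranges with $T=T_\mu$ and $J$ the embedding $X\hookrightarrow Z_{-1}$. By part (i) of that lemma, surjectivity, closed range and finite codimension of the range each pass from $T_\mu$ to $\mu-A_{BC}$. This gives the first four relations. Under (D), part (ii) shows that dense range passes from $\mu-A_{BC}$ to $T_\mu$. This gives the other two.

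(b) For (2.2) it suffices to show that $T_\lambda$ and $Id_W-\Delta_W(\lambda)$ are of the same type (Definition A.1). For $W=Z$ they differ by an isomorphism, by (2.7). For $W=U$, fix $v\in U$ and consider the system
$$z=RBu,\qquad u=v+Cz$$
in the unknowns $z\in Z$ and $u\in U$. Eliminating $u$ gives $T_\lambda z=Bv$. Eliminating $z$ gives $(Id_U-\Delta_U(\lambda))u=v$. The system thus puts the solutions of these two equations in bijection, and the bijection is linear when $v=0$. Therefore
$$\ker(Id_U-\Delta_U(\lambda))\cong\ker T_\lambda,\qquad \operatorname{rg}(Id_U-\Delta_U(\lambda))=B^{-1}(\operatorname{rg}T_\lambda).$$
Every $y\in Z_{-1}$ equals $T_\lambda Ry+BCRy$, so Lemma A.2.(iii) applies with $T=T_\lambda$ and $J=B$. This proves (2.2). The remaining claims follow from (2.2) and (a).

(c) By the Fredholm alternative, $Id_W-K$ is invertible whenever it is injective and $K$ is compact. Together with (b) this yields
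$$\lambda\in\sigma(A_{BC})\implies 1\in\sigma(\Delta_W(\lambda))\implies 1\in\sigma_p(\Delta_W(\lambda))\implies\lambda\in\sigma_p(A_{BC})\implies\lambda\in\sigma(A_{BC}).$$
If $\dim U<\infty$, then $\Delta_U(\lambda)$ is compact, and it has the eigenvalue $1$ exactly when the determinant vanishes.

(d) The conditions in (2.3) are equivalent by (2.2). They make some $T_\nu$ surjective, so $Y=Z_{-1}$, which is (S). Under (S), part (iii) of Lemma A.2 applies in the proof of (a). It shows that $\lambda-A_{BC}$ and $T_\lambda$ are of the same type, and (2.4) follows from (2.2).

(e) By (2.2) and (a), both $Id_U-\Delta_U(\lambda)$ and $Id_Z-\Delta_Z(\lambda)$ are invertible and $\lambda\in\rho(A_{BC})$. For $x\in X$ let $z:=R(\lambda,A_{BC})x$. Applying $R$ to $T_\lambda z=x$ gives
$$z=R(\lambda,A)x+RBCz, \tag{2.8}$$
which is (2.6). Applying $C$ to (2.8) gives $Cz=(Id_U-\Delta_U(\lambda))^{-1}CR(\lambda,A)x$. Inserting this into (2.8) gives (2.5). □

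*Remark* 2.4. If (S) fails, then no $T_\mu$ is surjective, so $1\in\sigma(\Delta_W(\lambda))$ for all $\lambda\in\rho(A)$. In that case (2.4) with $\tau=\sigma$ fails at every point of $\rho(A)\cap\rho(A_{BC})$. Hence (S) is also necessary for (2.4) whenever this set is nonempty.

## 3. EXAMPLES

The two examples below concern condition (S) and play no role in the proof.

*Example* 3.1. Condition (S) is strictly weaker than (2.3). Let $A$ be unbounded with $\rho(A)\neq\emptyset$. Take $Z_{-1}=U=X$, $Z=D(A)$ with the graph norm, $B=Id_X$ and $C=-A$. Then $Y=Z_{-1}$, so (S) holds. But $\operatorname{rg}T_\mu\subseteq D(A)\neq X$ for all $\mu$, so (2.3) fails.

*Example* 3.2. Consider boundary perturbations in the style of Greiner [7], as set up in [1, Sect. 3]. There $L:Z\to\partial X$ is surjective with kernel $D(A)$. The action of $A$ is perturbed by an operator $P$, the boundary condition becomes $Lf=\Phi f$, and
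$$\Delta_Z(\nu)=R(\nu,A)P+L_\nu\Phi,\qquad LL_\nu=Id_{\partial X}.$$
Hence $L(Id_Z-\Delta_Z(\nu))=L-\Phi$, and (S) holds exactly when $L-\Phi$ is surjective. Surjectivity of $L-\Phi$ alone thus gives (2.4) for the spectrum and all five of its parts. In [1, Cor. 3.10.(c)] it is combined with a closedness assumption, and the conclusion concerns the whole spectrum only.

## 4. CONCLUSION

The operators $\lambda-A_{BC}$ and $Id_U-\Delta_U(\lambda)$ have, up to isomorphism, the same kernel as $T_\lambda$, and their ranges are preimages of $\operatorname{rg}T_\lambda$. Passing to the preimage under $J$ loses no spectral information if $\operatorname{rg}T_\lambda+\operatorname{rg}J=Z_{-1}$. This always holds for $J=B$, while for the embedding of $X$ it is condition (S). That difference explains why Theorem 2.3 gives equivalences for $A^Z_{BC}$ but, in general, only implications for $A_{BC}$.

## APPENDIX A.

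**A.1. Notation.** We write $\mathcal L(E,F)$ for the bounded linear operators from $E$ to $F$, and $\hookrightarrow$ for a continuous embedding. The part $G|_X$ of an operator $G$ with $D(G)\subseteq X$ is its restriction to $\{x\in D(G):Gx\in X\}$. Dimensions and codimensions are algebraic, with values in $\mathbb N_0\cup\{\infty\}$. The parts of the spectrum are those of [1].

**Definition A.1.** Let $G$ be an operator on a Banach space. The resolvent set $\rho(G)$ consists of all $\mu$ for which $\mu-G$ is bijective with bounded inverse $R(\mu,G)$, and $\sigma(G):=\mathbb C\setminus\rho(G)$. Further, $\mu$ belongs to

- $\sigma_p(G)$ if $\mu-G$ is not injective;
- $\sigma_a(G)$ if $\mu-G$ is not injective or its range is not closed;
- $\sigma_c(G)$ if $\mu-G$ is injective and its range is dense but not closed;
- $\sigma_r(G)$ if $\mu-G$ is injective and its range is not dense;
- $\sigma_{ess}(G)$ if $\dim\ker(\mu-G)=\infty$ or $\operatorname{codim}\operatorname{rg}(\mu-G)=\infty$.

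Two linear maps into Banach spaces are *of the same type* if they agree in four respects: the dimension of the kernel, the codimension of the range, whether the range is closed, and whether it is dense. The type of $\mu-G$ decides its bijectivity and all five conditions above.

**A.2. Preimages of Operator Ranges.**

**Lemma A.2.** *Let $E,F,Z$ be Banach spaces, $T\in\mathcal L(Z,F)$ and $J\in\mathcal L(E,F)$. Put $M:=\operatorname{rg}T$ and $N:=J^{-1}(M)$.*

(i) *$\operatorname{codim}N\le\operatorname{codim}M$, and $N$ is closed if $M$ is.*

(ii) *If $M+\operatorname{rg}J$ is dense in $F$ and $N$ is dense in $E$, then $M$ is dense in $F$.*

(iii) *If $M+\operatorname{rg}J=F$, then $\operatorname{codim}N=\operatorname{codim}M$, and $N$ is closed (dense) if and only if $M$ is closed (dense).*

*Proof.* The map $e+N\mapsto Je+M$ from $E/N$ to $F/M$ is injective, and it is onto if $M+\operatorname{rg}J=F$. This gives both claims on codimension. The rest of (i) holds because $J$ is continuous.

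In (ii), continuity gives $\operatorname{rg}J=J(\overline N)\subseteq\overline M$. So $\overline M$ contains the dense set $M+\operatorname{rg}J$.

In (iii), the map
$$\Pi:Z\times E\to F,\qquad \Pi(z,e):=Tz+Je,$$
is bounded and surjective, hence open. Preimages under a continuous open map commute with closures, so
$$\Pi^{-1}(M)=Z\times N,\qquad \Pi^{-1}(\overline M)=Z\times\overline N.$$
Since $\Pi$ is onto, a subset of $F$ is determined by its preimage. Thus $\overline M=M$ if and only if $\overline N=N$, and $\overline M=F$ if and only if $\overline N=E$. □
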